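\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{\mathop{\rm Tr}\nolimits}

\begin{document}
\title{Three chiral generations from massive vector-like preons:
common origin of chirality, supersymmetry breaking, and gauge mediation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a calculable model in which the only elementary matter
charged under the Standard Model group is one vector-like pair with a
nonzero mass. The model has a long-lived vacuum where: i) this mass,
combined with strong dynamics, breaks supersymmetry; ii) the massless
charged fermions are exactly three composite generations; iii) the
messengers are composite and massive, and give gaugino masses at leading
order; iv) the squared masses of squarks and sleptons are positive and, at
leading order, independent of the generation. The $SU(5)$-symmetric
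supersymmetric vacua of the same theory contain no generations, so quarks
and leptons owe their chirality to supersymmetry breaking. The gauge
couplings can remain perturbative through the unification scale.
\end{abstract}

{\bf 1.} This letter shows that all three generations of quarks and leptons
can be massless bound states of preons that are massive and vector-like
under the Standard Model group. This happens in a vacuum where the same
preon mass breaks supersymmetry, and where the spectrum can be computed.
After recalling earlier work we define the model, establish the vacuum and
its spectrum, compare it with the supersymmetric vacua, and discuss
unification and what remains open.

The scenario was proposed by Dubovsky, Gorbunov and Troitsky \cite{DGT}.
They took an $SU(5)$ theory with an antisymmetric tensor and five massive
flavors, gauged the flavor group, and identified one generation and the
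messengers in Pouliot's dual description \cite{Pouliot}. Three difficulties
remained. The messenger fermions and higgsinos are massless. One of the two
dual $SU(2)$ factors has eight doublets and is asymptotically free, so the
dual spectrum is not under perturbative control. Finally, in the extension
suggested there, the three tens come from the antisymmetric square of $5+5$,
which is $3\times10+15$, and the dual contains no partner for the $15$.

Later ``single-sector'' models went in a different direction. Those of
Refs.~\cite{ALT,LT} rely on assumptions about the K\"ahler potential at
strong coupling. The calculable ones \cite{FK,Craig,BCT} keep the third
generation elementary, and chirality is present from the outset, in
spectator fields or in the preons. Three composite generations appear in
Ref.~\cite{Luty}, but supersymmetry is broken by an added O'Raifeartaigh
sector and the signs of the sfermion masses squared are unknown.
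Confinement is known to change the number of generations
\cite{Strassler,NS,RT,flow}, in supersymmetric vacua of theories whose gauge
symmetry forbids masses for the charged preons. Massless composites with
massive constituents are also known \cite{DP,AHR}, as exceptions to the
persistent mass condition \cite{PW}. We know of no controlled model in which
every charged field is massive and chiral generations nevertheless survive.

Our ingredients are standard. We use the metastable vacuum of
Ref.~\cite{ISS} with the $R$-breaking term of Ref.~\cite{KOO}. In such a
vacuum, mesons made of one massive and one massless quark have massless
fermionic components \cite{FU,GKK}. We also use one confining $SU(2)$ per
generation \cite{Strassler,NS}, and the exact mapping of soft masses of
Ref.~\cite{AHR}. The new step is to let the $SU(2)$ groups act on the
massless quarks but not on the massless antiquarks, much as in the
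deconfinement of an antisymmetric tensor \cite{Berkooz}. The light mesons
are then chiral, and a second confinement turns them into generations. The
nonperturbative input is Seiberg's solution of $SU(N)$ with $N+1$ flavors
\cite{Seiberg} and the usual arguments based on holomorphy.

{\bf 2.} The strong gauge group is
$SU(11)\times SU(2)_1\times SU(2)_2\times SU(2)_3$. The Standard Model group
is embedded in a weakly gauged $SU(5)_W$. With $r=1,2,3$ and $a=1,\dots,6$,
the matter content is:
\begin{center}
\begin{tabular}{cccc}
            & $SU(11)$        & $SU(2)^3$ & $SU(5)_W$ \\
$Q$         & $11$            & $1$       & $\bar 5$  \\
$\bar Q$    & $\overline{11}$ & $1$       & $5$       \\
$Q_0$       & $11$            & $1$       & $1$       \\
$\bar Q_0$  & $\overline{11}$ & $1$       & $1$       \\
$P_r$       & $11$            & $2_r$     & $1$       \\
$\bar P_a$  & $\overline{11}$ & $1$       & $1$       \\
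$L_r$       & $1$             & $2_r$     & $1$       \\
\end{tabular}
\end{center}
There are twelve flavors of $SU(11)$ and twelve doublets of each $SU(2)_r$,
so all gauge anomalies cancel. Only $Q$ and $\bar Q$ carry Standard Model
charges. The superpotential is
\begin{align}
W={}&-m\,Q\bar Q-m_0\,Q_0\bar Q_0
+\frac{\lambda_A}{2M_*}\Tr (Q\bar Q)_{24}^2
+\frac{\lambda_z}{M_*}(Q_0\bar Q)(Q\bar Q_0)\nonumber\\
&+\frac{\lambda_E}{2M_*}\sum_rJ^{ab}(P_r\bar P_a)\cdot(P_r\bar P_b)
+\sum_r\frac{\kappa^{ra}}{M_*^2}(L_r\cdot P_r\bar Q)(Q\bar P_a).
\label{tree}
\end{align}
Brackets enclose $SU(11)$ singlets, a dot is the $SU(2)_r$ contraction, and
the subscript 24 denotes the traceless part. The matrix $J$ is antisymmetric
and invertible, $\kappa$ has rank three, and $M_*$ is the cutoff.

The group $SU(11)$ confines at a scale $\Lambda\gg m_0\gg m$, where the other
gauge couplings are weak. Below $\Lambda$ the degrees of freedom are a
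$12\times12$ meson matrix and twelve pairs of baryons, with a K\"ahler
potential that is smooth at the origin \cite{Seiberg}. Ordering the rows as
$(Q_0,Q,P)$ and the columns as $(\bar Q_0,\bar Q,\bar P)$, we write
$$
M=\begin{pmatrix}Y&\tilde Z&\tilde U\\ Z&X&\bar D\\ U&N&E\end{pmatrix},
\qquad b=(b_0,\chi,\beta),\qquad \bar b=(\bar b_0,\bar\chi,\bar\beta).
$$
Their quantum numbers are:
$$
\begin{array}{ccc}
 & SU(2)^3 & SU(5)_W\\
Y,\ b_0,\ \bar b_0,\ \tilde U_a,\ \bar\beta^a & 1 & 1\\
X & 1 & 1+24\\
\tilde Z,\ \chi & 1 & 5\\
Z,\ \bar\chi,\ \bar D_a & 1 & \bar5\\
U_r,\ \beta_r,\ E_{ra} & 2_r & 1\\
N_r & 2_r & 5\\
\end{array}
$$
For canonically normalized fields the superpotential is
\begin{align}
W={}&h\,bM\bar b-\frac{\det M}{\Lambda^9}-hv^2Y-F\Tr X
+\frac{m_A}{2}\Tr X_{24}^2+z\tilde ZZ\nonumber\\
&+\frac{m_E}{2}\sum_rJ^{ab}E_{ra}\cdot E_{rb}
+\sum_r k^{ra}\,L_r\cdot N_r\,\bar D_a .
\label{eff}
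\end{align}
Up to normalization factors, $hv^2\sim m_0\Lambda$, $F\sim m\Lambda$,
$(m_A,z,m_E)\sim(\lambda_A,\lambda_z,\lambda_E)\Lambda^2/M_*$ and
$k\sim\kappa\Lambda^2/M_*^2$. These parameters are thus independent. We
rephase the fields to make $h,v,F,z$ positive, put $w=hv$, and work in the
regime
\be
\sqrt{hF},\ z\ \ll\ w\sim m_A\sim m_E\ \ll\ \Lambda,\qquad k\ll1 .
\label{regime}
\ee
The Yukawa coupling is infrared free. The anomalous dimensions are
$h^2/16\pi^2$ for mesons and $12h^2/16\pi^2$ for baryons, so at the scale $w$
one has $h^2\simeq8\pi^2/[25\ln(\Lambda/w)]$.

{\bf 3.} The theory (\ref{eff}) has a locally stable vacuum that breaks
supersymmetry and preserves $SU(2)^3\times SU(5)_W$. To see this, consider
\be
b_0=ve^{\sigma},\qquad \bar b_0=ve^{-\sigma},\qquad X=X_0\,{\bf 1},
\label{vac}
\ee
with all other fields zero. The only nonzero derivative of $W$ is
$\partial W/\partial X=-F\,{\bf 1}$. These points are stationary, with energy
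$V_0=5F^2$. The determinant begins at seventh order in the fluctuations and
does not affect the masses.

The field $Y$ pairs with the fluctuation of $b_0\bar b_0$, while $X_{24}$ and
$E$ have masses $m_A$ and $m_E$.\footnote{The mass $m_E$ is needed because
mesons made of two massless quarks would otherwise be destabilized at two
loops \cite{GKK}.} The fields $(\chi,\beta;\tilde Z,\tilde U)$ pair with
$(\bar\chi,\bar\beta;Z,U)$ through the matrix
\be
{\cal M}=\begin{pmatrix}h\Phi& we^{-\sigma}\\ we^{\sigma}& z\Pi\end{pmatrix},
\qquad
\Phi=\begin{pmatrix}X&\bar D\\ N&E\end{pmatrix},
\label{mass}
\ee
where $\Pi$ projects on the five $SU(5)_W$ directions. Near $X_0=\sigma=0$
all singular values of ${\cal M}$ are close to $w$. The supersymmetry
breaking mass term $hF\chi\bar\chi$ is therefore too small to produce a
tachyon. The messengers are $\chi,\bar\chi,Z,\tilde Z$, and their fermionic
components are all massive.

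The fields left massless at tree level are $X_0$, $\sigma$, $N_r$, $\bar D_a$
and $L_r$. To order $F^2$ their one-loop potential is
$V_1=-\int d^4\theta\,K_1$, evaluated with $\Phi|_{\theta^2}=F\Pi$, where
\cite{GRU,ISS}
\be
K_1=-\frac{f}{16\pi^2},\qquad
f=\Tr{\cal M}^\dagger{\cal M}
\left(\ln\frac{{\cal M}^\dagger{\cal M}}{p^2}-1\right)
\label{K1}
\ee
and $p$ is the renormalization scale. No other mass matrix depends on $X_0$.
Three expansions of $f$ give all the masses.

First take $z=\sigma=0$. A singular value $\varphi$ of $\Phi$ gives two
singular values $we^{\pm u}$ of ${\cal M}$, with $\sinh u=\varphi/2v$. They
contribute to $f$ the amount
$$
w^2\left[2\left(\ln\frac{w^2}{p^2}-1\right)\cosh2u+4u\sinh2u\right]
=c_0+c_1\varphi^2+\frac{h^2\varphi^4}{6v^2}+O(\varphi^6).
$$
Thus $K_1$ contains $-h^2\Tr(\Phi^\dagger\Phi)^2/96\pi^2v^2$. The $\theta^4$
component of this trace is $2F^2\Tr\Pi(\Phi^\dagger\Phi+\Phi\Phi^\dagger)$,
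so
\be
V_1=m_s^2\left(2\Tr X^\dagger X+\sum_r|N_r|^2+\sum_a|\bar D_a|^2\right),
\qquad m_s^2=\frac{h^2F^2}{48\pi^2v^2}.
\label{ms}
\ee
The doublets $L_r$ receive no mass at this order.

Next take $\sigma=0$, $z\ne0$ and $\Phi=X_0\Pi$, and put $x=hX_0$. The
$x$-dependent part of ${\cal M}$ consists of five $2\times2$ blocks. Their
squared singular values are $s\pm\delta$, with
$$
s=w^2+\tfrac12(|x|^2+z^2),\qquad
\delta^2=w^2|x+z|^2+\tfrac14(|x|^2-z^2)^2 .
$$
Each block contributes
$f_b=2s[\ln(s/p^2)-1]+\delta^2/s+\delta^4/6s^3+\dots$. In terms of
$S=|x|^2+z^2$ and $\rho=z(x+\bar x)$, the part of $f_b$ that is quartic in
$x$ and $z$ is $(S^2-S\rho+\rho^2-6z^2|x|^2)/6w^2$. Hence
\be
V_1=\frac{5h^2F^2}{16\pi^2}\,\partial_x\partial_{\bar x}f_b
={\rm const}+10\,m_s^2\left|X_0-\frac{z}{2h}\right|^2 .
\label{X0}
\ee
The minimum lies at $x=z/2$, well inside the region where the tree-level
masses are positive.

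Finally take $z=0$ and $\vartheta={\rm Re}\,\sigma\ne0$. The determinant of
each block is independent of $x$. At $x=0$ its squared singular values are
$s_\pm=w^2e^{\pm2\vartheta}$, and
$$
\partial_x\partial_{\bar x}f_b
=\frac{s_+\ln(s_+/p^2)-s_-\ln(s_-/p^2)}{s_+-s_-}
={\rm const}+2\vartheta\coth2\vartheta .
$$
This gives $V_1={\rm const}+20m_s^2v^2\vartheta^2+\dots$. The kinetic term is
$2v^2(\partial\vartheta)^2$, so the mass squared is $10m_s^2$. The phase
${\rm Im}\,\sigma$ is the neutral Goldstone boson of the $U(1)$ that rotates
$Q$ and $\bar Q$ oppositely.

These directions do not mix, because $N$ and $\bar D$ are charged and $f_b$
is even in $\sigma$. Nonzero $z$ changes the squared masses by a relative
amount $z^2/w^2$. Higher loops and Standard Model gauge loops give relative
corrections of order $h^2/16\pi^2$ and $\alpha^2/h^2$. The unknown quartic
K\"ahler terms generated at $\Lambda$ contribute $O(F^2/\Lambda^2)$, which is
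smaller than $m_s^2$ by $48\pi^2v^2/h^2\Lambda^2$. All these ratios can be
made small simultaneously.

The gaugino masses follow from the determinant $xz-w^2$ of a messenger block
\cite{KOO}:
\be
M_i=\frac{\alpha_i}{4\pi}\,hF\left|\partial_x\ln(xz-w^2)\right|
\simeq\frac{\alpha_i}{4\pi}\,\frac{hFz}{w^2}
=\frac{\sqrt3\,\alpha_i}{h}\,\frac zw\,m_s .
\label{gaugino}
\ee
They are of first order in $F$. The same $R$-breaking induces, through
$K_1$, trilinear soft terms of size $A\sim(hz/4\pi w)\,m_s\ll m_s$.

{\bf 4.} The massless charged fermions in this vacuum are exactly three
generations. Indeed, below $w$ the charged superfields are
$$
N_r=P_r\bar Q\ \sim\ (2_r,5),\qquad \bar D_a=Q\bar P_a\ \sim\ (1,\bar5).
$$
Each contains a massive preon, but $SU(2)^3\times SU(5)_W$ forbids any mass
term among them. The doublets $\beta_r,U_r,E_{ra}$ have decoupled, so each
$SU(2)_r$ is left with the six doublets $(N_r,L_r)$. It confines at a scale
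$\Lambda_r$, which we choose in the range
$$
m_s\ll\Lambda_r\ll w .
$$
The confinement is then supersymmetric to a good approximation, and it
preserves the $SU(6)$ flavor symmetry \cite{Seiberg}. The fifteen mesons of
$SU(2)_r$ are
$$
T_r=N_r\cdot N_r\ \sim\ 10,\qquad H_r=L_r\cdot N_r\ \sim\ 5 .
$$
Their Pfaffian superpotential and the last term of (\ref{eff}) give
\be
W=\sum_r\left(y_r\,T_rT_rH_r+\mu^{ra}H_r\bar D_a\right),\qquad
\mu^{ra}\sim k^{ra}\Lambda_r .
\label{low}
\ee
The matrix $\mu^{ra}$ has rank three. It joins the $H_r$ to three of the six
$\bar D_a$, with masses equal to its singular values $\mu_r$. These states
have the quantum numbers of Higgs multiplets, so the higgsinos are massive.
What remains massless is
$$
3\times(10+\bar5).
$$
The only other light fields outside the gauge multiplets are the neutral
superfields $X_0$, which contains the goldstino, and $\sigma$.

It remains to check that the second confinement does not produce tachyons.
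We use the method of Ref.~\cite{AHR}. Label the six doublets of one
$SU(2)_r$ by $I$, and encode their soft masses in wave function factors,
$\ln{\cal Z}_I|_{\theta^4}=-m_I^2$. Invariance under the anomalous rescalings
of the doublets fixes the quadratic K\"ahler potential of the mesons $V_{IJ}$
to be
$$
K=\zeta\!\left(\frac{p^2}{\cal I}\right)
\sum_{I<J}\frac{{\cal Z}_I{\cal Z}_J}{\cal I}\,|V_{IJ}|^2,\qquad
{\cal I}=|\Lambda_r|^2\prod_I{\cal Z}_I^{1/3},
$$
up to corrections suppressed by powers of $m_s/\Lambda_r$. The holomorphic
scale $\Lambda_r$ has no $F$-component at leading order, since the masses of
the heavy doublets do not depend on $X_0$. Taking the $\theta^4$ component of
the logarithm of the coefficient of $|V_{IJ}|^2$, and dropping terms of order
$A^2$, we obtain
$$
m_{IJ}^2=m_I^2+m_J^2-\left(\frac13-\frac\eta6\right)\sum_Km_K^2,\qquad
\eta=-\frac{d\ln\zeta}{d\ln p}.
$$
Each meson enters three terms of the Pfaffian. Normalizing $y_r$ as the
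coefficient of each term, we have $\eta=3y_r^2/8\pi^2$ and
$d\ln y_r^2/d\ln p=3\eta$. Hence $\eta\simeq1/[3\ln(\Lambda_r/p)]$, which is
small and positive.

Equation (\ref{ms}) gives $m_N^2=m_s^2$ and $m_L^2=0$. Therefore
\be
m_T^2=\left(\frac13+\frac{5\eta}{6}\right)m_s^2,\qquad
m_H^2=\left(-\frac23+\frac{5\eta}{6}\right)m_s^2,\qquad
m_{\bar D}^2=m_s^2 .
\label{soft}
\ee
The leading terms of $m_T^2$ and $m_H^2$ involve only the difference
$m_N^2-m_L^2$, which $SU(2)_r$ interactions do not renormalize. They are
insensitive to the running between $w$ and $\Lambda_r$, and are the same for
the three generations even if the $\Lambda_r$ differ. All squarks and
sleptons thus have positive squared masses, in the ratio
$m_{10}^2:m_{\bar5}^2\simeq1:3$.

The only negative soft mass belongs to fields that also have supersymmetric
masses. We choose $\mu_r\geq m_s$, which is possible since
$\Lambda_r\gg m_s$. For fields small compared with $\Lambda_r$, the potential
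then obeys
\be
V-V_0\ \geq\ \sum_r\left[\left(\mu_{\min}^2-\tfrac23m_s^2\right)|H_r|^2
+\tfrac13m_s^2|T_r|^2\right]+m_s^2\sum_a|\bar D_a|^2\ \geq\ 0 .
\label{bound}
\ee
Here we kept $|\partial W/\partial\bar D|^2$ and dropped the other
nonnegative $F$- and $D$-terms. The holomorphic soft terms have the form
$A\,T\,\partial W/\partial T$ and $A\,\bar D\,\partial W/\partial\bar D$.
Completing squares shows that they do not spoil positivity for $A\ll m_s$.
The $SU(5)_W$-symmetric point is therefore a local minimum, and the Goldstone
boson is its only flat direction.

{\bf 5.} The generations exist because supersymmetry is broken. More
precisely, for $m\neq0$ the net number of generations vanishes in every
supersymmetric vacuum with unbroken $SU(5)_W$ and a weakly coupled
description at low energies.

To show this, first set $\lambda_A=\lambda_z=\kappa=0$. The fields $Q$ and
$\bar Q$ then enter (\ref{tree}) only through their mass term. Changing $m$
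at fixed $m^5\Lambda^{21}$ amounts to rescaling $Q$, that is, to changing
only its kinetic term. This affects neither the set of supersymmetric vacua
nor their massless spectrum. We may thus take $m\gg\Lambda$ and integrate out
$Q$ and $\bar Q$ at weak coupling. The remaining theory has no charged field
at all.

Now restore the three couplings. Each multiplies a product $O\bar O$ of two
chiral operators that are invariant under $SU(11)\times SU(2)^3$ and are
nontrivial under $SU(5)_W$. Chiral correlators factorize, so in an
$SU(5)_W$-symmetric vacuum the derivative of the effective superpotential
with respect to such a coupling is
$\langle O\rangle\langle\bar O\rangle=0$. These couplings therefore neither
move nor create symmetric vacua. They change only the masses of conjugate
pairs, which leaves the net number of generations at zero.

Such vacua do exist. Integrating out $Q$ and $Q_0$ gives
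$W\propto(\det E)^{-1/5}$ \cite{Seiberg}, in addition to the mass term for
$E$. Let $\epsilon$ be the $6\times6$ matrix made of the three $SU(2)_r$
invariant tensors. The stationarity conditions are $E^T\epsilon E=cJ^{-1}$,
with $c^{8/5}$ fixed and nonzero. They have solutions, because $\epsilon$ and
$J$ are both antisymmetric and invertible. There $X_0$, $Y$ and $\det E$ are
nonzero and $SU(2)^3$ is broken. Expanding the determinant in (\ref{eff})
gives the mass term
$$
\frac{YX_0^4\det E}{\Lambda^9}\,\Tr\left(\bar DE^{-1}N\right),
$$
which removes $N$ and $\bar D$ completely.

The role of the preon mass is now clear. At $m=0$ the point (\ref{vac}) is
supersymmetric and has three generations. A small $m$ removes them in the
supersymmetric vacua, while at (\ref{vac}) it breaks supersymmetry instead.
For large $m$, when $hF$ exceeds about $w^2$, the messengers become tachyonic
and this vacuum disappears, as decoupling requires.

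Its lifetime is estimated in the usual way \cite{ISS,KOO}. Let $|\phi|$ be
the distance from the vacuum in field space. By (\ref{ms}), (\ref{X0}) and
(\ref{bound}), no point of lower energy lies at $|\phi|\ll\Lambda_r$. Up to
$|\phi|\sim v$, supersymmetry breaking can lower the energy by at most
$O(m_s^2|\phi|^2)$. Beyond that distance we need only $V\geq0$. Consequently
$$
V-V_0\gtrsim-\lambda|\phi|^4,\qquad
\lambda=\max\left(\frac{m_s^2}{\Lambda_r^2},\ \frac{F^2}{v^4}\right),
$$
and the bounce action is at least of order $1/\lambda\gg1$.

{\bf 6.} Let us turn to the gauge couplings. Every threshold found above
consists of complete $SU(5)_W$ multiplets, so at one loop the three inverse
couplings are shifted equally. The total Dynkin index of the light charged
matter is:
\begin{center}
\begin{tabular}{llc}
energy range            & charged fields                        & index\\
below $\mu_r$           & three generations                     & 6\\
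$\mu_r$ to $\Lambda_r$  & $T,\ H,\ \bar D$                      & 9\\
$\Lambda_r$ to $w$      & $N,\ \bar D$                          & 6\\
$w$ to $\Lambda$        & $N,\ \bar D$, messengers, $X_{24}$    & 13\\
above $\Lambda$         & $Q,\ \bar Q$                          & 11\\
\end{tabular}
\end{center}
For $\Lambda\leq M_{\rm GUT}$, the shift relative to three elementary
generations is
\be
\Delta\alpha^{-1}=-\frac1{2\pi}\left[\sum_r\ln\frac{\Lambda_r}{\mu_r}
+2\ln\frac\Lambda w+5\ln\frac\Lambda{m_A}
+5\ln\frac{M_{\rm GUT}}\Lambda\right].
\label{shift}
\ee

All conditions can be met together. As an order-of-magnitude example take,
in GeV,
$$
M_*=3\cdot10^{17},\quad \Lambda=10^{16},\quad w=m_A=m_E=10^{13},\quad
\Lambda_r=10^9,\quad m_s=10^5,
$$
with $z=0.2\,w$ and $\kappa\sim1$. Then $h\simeq0.7$,
$F\simeq5\cdot10^{19}$~GeV$^2$, $k\sim10^{-3}$ and $\mu_r\sim10^6$~GeV. The
charged preons have a mass $m$ of a few TeV. At one loop $8\pi^2/g_r^2$ stays
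above about 20 between $w$ and $\Lambda$. The ratio
$48\pi^2v^2/h^2\Lambda^2$ is $2\cdot10^{-3}$, and the bounce action is at
least of order $10^8$. The sfermions lie between about 60 and 100~TeV, and
(\ref{gaugino}) puts the gluino near 4~TeV. Equation (\ref{shift}) gives
$\Delta\alpha^{-1}\simeq-12$, against $\alpha_{\rm GUT}^{-1}\simeq25$ in the
minimal model. Above $M_{\rm GUT}$, with a heavy adjoint Higgs field added,
the one-loop coefficient of $SU(5)_W$ is $15-11-5=-1$. There is thus no
Landau pole in this coupling below the Planck scale.

The construction works for any number $n$ of generations. One takes
$SU(2n+5)\times SU(2)^n$, with $n$ fields $P_r$, $n$ fields $L_r$ and $2n$
fields $\bar P_a$. Equations (\ref{ms})--(\ref{bound}) are unchanged. For
$n=1$ this is a calculable replacement for the model of Ref.~\cite{DGT}.

The model is not yet a complete theory of flavor or of the weak scale.
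Equation (\ref{low}) supplies up-type Yukawa couplings of order one. The
down-type couplings $T\bar D\bar D$ come from operators with eight preons,
and are far too small unless further states are added near $\Lambda_r$, as in
Ref.~\cite{NS}. We have not treated doublet-triplet splitting, electroweak
breaking or proton decay. The masses $m$ and $m_0$ are inputs. The
superpotential (\ref{tree}) is technically natural but not generic: for
example, the coefficient of $(\Tr X)^2$ must be small compared with
$m_s^2v/F$. The $\lambda_A$ and $\lambda_z$ terms do take the required form
if they arise from the exchange of a massive $24$ and a massive $5+\bar5$.

In conclusion, a theory whose charged matter is a single massive vector-like
pair can have a long-lived vacuum with exactly three composite generations.
In that vacuum the preon mass breaks supersymmetry, composite messengers
transmit the breaking, and the superpartner masses are given by
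(\ref{gaugino}) and (\ref{soft}). This realizes the scenario of
Ref.~\cite{DGT} with three generations, without massless messengers or chiral
exotics, and with every stage of the dynamics under control.

\end{document}
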